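\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\po}[2]{\langle#1|#2\rangle}
\newcommand{\mean}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title{The price of seeing the `Past of a Particle' without disturbing it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hashmi, Li and Zhu [arXiv:1710.04868] have argued that a Kerr probe which keeps the dark port of a nested Mach-Zehnder interferometer exactly dark finds no trace of the post-selected photons in the inner interferometer. We replace this statement about one probe at zero disturbance by a sharp law for all probes, including those with quantum memory and feedback. Let $n$ be the leak through the dark port, summed over all the photons used, and let $\theta$ be the angle by which the trace turns the state of the probe. A trace $\theta<\pi/2$ can be obtained with probability arbitrarily close to one if $n>\sin^2\theta$, and cannot if $n<\sin^2\theta$. As $n\to0$ even a perfect trace, $\theta=\pi/2$, remains possible, but the best probability of a trace $\theta$ is $\exp[-(\kappa+o(1))\theta^2/n]$. We give $\kappa$ for arbitrary outer beam splitters; it equals $1/2$ for balanced ones. One qubit coupled to one inner arm attains this exponent.
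\end{abstract}
\maketitle

The debate on the `past of a quantum particle' concerns Vaidman's proposal that a pre- and post-selected particle was wherever it left a weak trace \cite{Vaidman13}. In a nested Mach-Zehnder interferometer this puts the photon in a region that destructive interference cuts off from the detector. Such a trace was reported by Danan et al.\ \cite{Danan13}, and its meaning has been disputed ever since \cite{Li13,Griffiths16,Englert17,Hance23}. A recurring objection is that the measurement opens the dark port. Li et al.\ \cite{Li15} therefore proposed a Kerr probe that couples equally to the two inner arms. It keeps the port dark and shows no trace of the post-selected photons. Ben-Israel et al.\ \cite{BenIsrael17} replied that the probe should be moved to one arm, since the resulting leak has a negligible effect in the weak limit. Hashmi, Li and Zhu \cite{Hashmi17} rejected this change because it disturbs the interference.

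Both sides thus agree that there is a leak, and they differ on whether it can be neglected. It is certainly small for each photon, but a weak measurement needs many photons. The question we ask is whether a clear trace can be collected while the leak of the \emph{whole experiment} tends to zero. The closest earlier results do not settle this. Griffiths \cite{Griffiths16} and Englert et al.\ \cite{Englert17} computed the leak and the conditional probe states for one photon and independent path markers. The information obtainable per photon absorbed by an object has been bounded in Ref.~\cite{Massar01} and recently in Refs.~\cite{Wildfeuer26,Hance26}. Gao's theorem on gentle sequential measurements \cite{Gao15,ODonnell21} bounds a squared distance between states by a sum of failure probabilities. Our first point below is an inequality of this kind, and it limits the probability of a clear trace only linearly in the leak. Our main result, which we have not found in the literature, is that the true limit is exponentially small in the inverse leak, with an exponent that we determine exactly. We first describe the system and then prove the results point by point.

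\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\draw[->] (-0.9,0) node[left]{S} -- (-0.4,0);
\draw (-0.4,0) -- (4.2,0) -- (4.2,2.4);
\draw (0,0) -- (0,1.2) -- (2.6,1.2) -- (2.6,2.4);
\draw (1,1.2) -- (1,2.4) -- (2.6,2.4);
\draw[dotted,thick] (2.6,2.4) -- (4.2,2.4);
\draw[->] (2.6,2.4) -- (2.6,3.0) node[above]{$\mathrm{D}_0$};
\draw[->] (4.2,2.4) -- (4.9,2.4) node[right]{$\mathrm{D}_1$};
\draw[->] (4.2,2.4) -- (4.2,3.0) node[above]{$\mathrm{D}_2$};
\foreach \x/\y in {0/0,1/1.2,2.6/2.4,4.2/2.4}
  \draw[line width=2pt,gray] (\x-0.18,\y-0.18) -- (\x+0.18,\y+0.18);
\foreach \x/\y in {4.2/0,0/1.2,2.6/1.2,1/2.4}
  \draw[thick] (\x-0.15,\y-0.15) -- (\x+0.15,\y+0.15);
\node[below] at (2.1,0) {A};
\node[left] at (0,0.6) {E};
\node[above] at (1.8,2.4) {B};
\node[below] at (1.8,1.2) {C};
\node[above] at (3.4,2.4) {F};
\end{tikzpicture}
\caption{The nested interferometer. Gray bars are beam splitters. Without a probe the arm F is dark, and every photon that enters through E ends at $\mathrm{D}_0$.}
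\label{fig:1}
\end{figure}

Consider the interferometer of FIG.~\ref{fig:1}. The first beam splitter sends amplitudes $a$ and $b$ into the arms A and E. The inner beam splitters are balanced, and the last one has amplitudes $t$ and $r$. These four numbers are positive, with $a^2+b^2=t^2+r^2=1$. A photon passing along an arm acts on the probe with an arbitrary unitary operator $U_A,U_B,U_C,U_E$ or $U_F$, which includes any phase of that arm. The dark and the bright port of the inner interferometer are then described by
\begin{equation}
L=\tfrac b2\,U_F(U_B-U_C)U_E,\quad M=\tfrac b2\,(U_B+U_C)U_E ,
\end{equation}
and $L^\dagger L+M^\dagger M=b^2$. A click of $\mathrm{D}_j$ acts on the probe as
\begin{equation}
K_0=M,\qquad K_j=\sqrt{p_j}\,(U_A+X_jL)\quad(j=1,2),
\label{eq:K}
\end{equation}
where
\begin{equation}
\begin{aligned}
(p_0,p_1,p_2)&=(b^2,\;t^2a^2,\;r^2a^2),\\
(X_0,X_1,X_2)&=\Big(0,\;\frac{r}{ta},\;-\frac{t}{ra}\Big).
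\end{aligned}
\end{equation}
The $p_j$ are the click probabilities without a probe, and
\begin{equation}
\sum_jp_jX_j=0,\qquad \sum_jp_jX_j^2=1 .
\label{eq:sum}
\end{equation}

Any finite number $N$ of photons is sent, one at a time, and the clicks form a record $R=(j_1,\dots,j_N)$. Post-selection means keeping some of the records. The probe may have any dimension and may be kept from one photon to the next. The operators $U$ may depend on the number of the photon and on all earlier clicks, and they include any control applied between photons. We count as part of the probe all ancillas, the internal states of the photons, the purification of a mixed initial state, and the memory of any measurement made on the probe along the way. Its state is therefore pure.

Let $\psi_k$ be the normalized state of the probe after $k$ clicks. Let $\chi_k$ be the normalized state obtained for the same clicks with $L$ replaced by zero, that is, with F blocked. In $\chi_k$, every photon detected at $\mathrm{D}_1$ or $\mathrm{D}_2$ has acted on the probe only in the arm A, as the continuous-path picture requires. We measure the \emph{trace} left elsewhere by the Bures angle, as is done for pointer states in Ref.~\cite{Vaidman17},
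\begin{equation}
\theta_k=\arccos|\po{\chi_k}{\psi_k}|,\qquad \theta_R=\theta_N .
\end{equation}
If the blocked evolution gives the zero vector we put $\chi_k=0$. No measurement on the probe, or on a part of it, distinguishes the two states by more than $\sin\theta_R$ in total variation. At $\theta_R=\pi/2$ one measurement distinguishes them with certainty. We measure the disturbance by the total \emph{leak}
\begin{equation}
n_R=\sum_{k=1}^N\ell_k,\qquad \ell_k=\norm{L\psi_{k-1}}^2 .
\end{equation}
Here $\ell_k$ is the probability, given the earlier clicks, that a detector put in F would catch the $k$th photon. The quantity to be found is
\begin{equation}
P(\theta,n)=\sup\,\Prob[\theta_R\ge\theta\text{ and }n_R\le n]
\end{equation}
for $0<\theta\le\pi/2$, where the supremum is over all $N$ and all probes.

\begin{enumerate}
\item For every probe, the averages over records obey
\begin{equation}
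\mean{\sin^2\theta_R}\le\mean{n_R}.
\label{eq:mean}
\end{equation}

To see this, fix the first $k-1$ clicks. Write $\psi=\psi_{k-1}$, $\chi=\chi_{k-1}$, $\ell=\ell_k$, and
\[
Q=1-\ket\chi\bra\chi,\quad T=\norm{Q\psi}^2,\quad \varphi=U_A^\dagger L\psi ,
\]
so that $T=\sin^2\theta_{k-1}$ and $\norm\varphi^2=\ell$. Let $p_j'$ be the probability that the next click is $j$, and let $T_j'$ be the resulting value of $\sin^2\theta_k$.

Apart from the common unitary $U_A$, a click $j=1,2$ leaves $\chi$ unchanged and takes $\psi$ to a multiple of $\psi+X_j\varphi$. Hence
\begin{equation}
\begin{aligned}
p_j'&=p_j\norm{\psi+X_j\varphi}^2,\\
p_j'T_j'&=p_j\norm{Q\psi+X_jQ\varphi}^2 .
\end{aligned}
\label{eq:outer}
\end{equation}
By Eq.~\eqref{eq:sum}, $p_1'T_1'+p_2'T_2'=a^2T+\norm{Q\varphi}^2$.

For $j=0$ we have $p_0'=b^2-\ell$, and $p_0'T_0'$ is the squared distance of $M\psi$ from the span of $M\chi$. Since $M\psi-MQ\psi$ lies in that span,
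\begin{equation}
(b^2-\ell)\,T_0'\le\norm{MQ\psi}^2\le b^2T .
\label{eq:bright}
\end{equation}
Adding the three outcomes gives $\sum_jp_j'T_j'\le T+\ell$. Summing over $k$, with $\theta_0=0$, proves Eq.~\eqref{eq:mean}.

The Kerr probe of Refs.~\cite{Li15,Hashmi17} has $U_B=U_C$, and so $L=0$. Its null result is thus shared by every probe that keeps the port dark.

\item The threshold for a reliable trace is $n=\sin^2\theta$:
\begin{equation}
\begin{aligned}
P(\theta,n)&\le n/\sin^2\theta,\\
P(\theta,n)&=1\quad\text{if }n>\sin^2\theta,\ \theta<\pi/2 .
\end{aligned}
\label{eq:threshold}
\end{equation}

The number $\ell_k$ is fixed before the $k$th photon is sent. We may therefore set all $U=1$ from the first photon that would raise the leak above $n$. This freezes the trace and the leak, and it does not affect records with $n_R\le n$. In bounding $P$ we may thus assume $n_R\le n$ on all records. The first line then follows from Eq.~\eqref{eq:mean} by Markov's inequality.

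For the second line we may take $n<1$. Use a probe with orthonormal states $\ket0,\dots,\ket N$, prepared in $\ket0$. For the $k$th photon take
\[
U_B=U_C^\dagger=e^{-i\epsilon(\ket k\bra0+\ket0\bra k)}
\]
with small $\epsilon$, and all other $U=1$. Then $\chi_k=\ket0$ throughout, $\varphi$ is a multiple of the still unoccupied state $\ket k$, and $\ell=b^2(1-T)\sin^2\epsilon$. One finds
\[
T_{1,2}'=\frac{T+X_{1,2}^2\ell}{1+X_{1,2}^2\ell},\qquad T_0'=\frac{b^2T}{b^2-\ell},
\]
and $\sum_jp_j'T_j'=T+\ell$. Thus Eq.~\eqref{eq:mean} is an equality, and $\mean{\cos^2\theta_N}=(1-b^2\sin^2\epsilon)^N$. Moreover $\sin^2\theta_k-\sum_{i\le k}\ell_i$ is a martingale with steps $O(\epsilon^2)$.

Let $N=\lceil\epsilon^{-3}\rceil$ and $\epsilon\to0$. The martingale has variance $O(\epsilon)$, so by Doob's inequality it tends to zero in probability, uniformly in $k$. Also $\sin^2\theta_N\to1$ in probability. With probability tending to one, the leak therefore crosses $n$, and just before it does so $\sin^2\theta_k=n-o(1)>\sin^2\theta$. Switching off the coupling at that moment proves the claim.

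\item Far below the threshold a trace is exponentially rare. For a probability distribution $q$ on the detectors put
\[
\mu(q)=\sum_jq_jX_j,\qquad D(q)=\sum_jq_j\ln\frac{q_j}{p_j},
\]
and define two constants of the bare interferometer,
\begin{equation}
\kappa=\inf_{\mu(q)\ne0}\frac{D(q)}{|\mu(q)|^2},\quad
W=\max_j\Big\{|X_j|,\frac1{2b}\Big\}.
\label{eq:kappa}
\end{equation}
Then, whenever $0<6W\sqrt n\le\theta$,
\begin{equation}
P(\theta,n)\le\exp\Big[-\frac{\kappa\,(\theta-6W\sqrt n)^2}{n}\Big].
\label{eq:main}
\end{equation}

The proof uses the exponential martingale method of Refs.~\cite{Azuma67,Pinelis94}. We must adapt it because the angle is not smooth at $0$ and $\pi/2$, because $\chi_k$ moves, and because the probe changes the click probabilities. As in point 2 we assume $n_R\le n$. Note that $W\sqrt n\le\pi/12$.

We start with two properties of $\kappa$. Pinsker's inequality \cite{Cover06} gives $|\mu(q)|\le W\sum_j|q_j-p_j|\le W\sqrt{2D(q)}$, so
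\begin{equation}
1/\kappa\le2W^2 .
\label{eq:pinsker}
\end{equation}
The Gibbs variational formula gives, for real $z$,
\begin{equation}
\ln\sum_jp_je^{zX_j}=\max_q\,[z\mu(q)-D(q)]\le\frac{z^2}{4\kappa}.
\label{eq:mgf}
\end{equation}

Next we smooth the angle. Define $\omega\in(0,\pi/2)$ by $\sin\omega=2W\sqrt n$, so that $\omega\le\pi W\sqrt n$. Define $f_k\in(0,\pi/2)$ by
\begin{equation}
\cos2f_k=\cos\omega\,\cos2\theta_k .
\end{equation}
Then $\sin2f_k\ge\sin\omega$ and $f_0=\omega/2$. Also $f_k\ge\theta_k-\omega/2$, because $\cos(2\theta_k-\omega)\ge\cos2f_k$. Therefore
\begin{equation}
f_N-f_0\ge\theta_R-\pi W\sqrt n .
\label{eq:gain}
\end{equation}

We now bound one step of $f$, in the notation of point 1. Put $Z=1-2Q$ and $y=\bra\psi Z\ket\psi=\cos2\theta_{k-1}$, and let
\begin{equation}
g=-\frac{\cos\omega}{\sin2f}\,(Z-y)\psi ,
\label{eq:g}
\end{equation}
where $f=f_{k-1}$. Since $\norm{(Z-y)\psi}^2=1-y^2$, we have $\norm g\le1$. We also have $\po g\psi=0$.

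For a click $j=1,2$ put $h=X_j\varphi$, so that $\norm h\le W\sqrt\ell<1/2$. Write $h=u\psi+v\xi$, with $u,v$ real and $\xi$ a unit vector with $\re\po\psi\xi=0$. The new state is the point $\tau=\arg(1+u+iv)$ of the circle $\psi(\tau)=\psi\cos\tau+\xi\sin\tau$. The series of $\ln(1+u+iv)$ gives $|\tau-v|\le\norm h^2$, and $|\tau|\le\arcsin\norm h\le\frac\pi3\norm h$.

Regard $y$, $f$ and $g$ as functions on this circle. Then
\[
\dot y=2\re\bra{\dot\psi}(Z-y)\ket\psi,\quad
\ddot y=2\bra{\dot\psi}Z\ket{\dot\psi}-2y .
\]
Differentiating $\cos2f=y\cos\omega$ once gives $\dot f=\re\po g{\dot\psi}$, so $|\dot f|\le1$. Differentiating again gives
\[
2\ddot f\sin2f=-\ddot y\cos\omega-4\dot f^2\cos2f ,
\]
so $|\ddot f|\le4/\sin\omega$. By Taylor's theorem,
\begin{align*}
f_k-f_{k-1}&\le\tau\re\po g\xi+\frac{2\tau^2}{\sin\omega}\\
&\le\re\po gh+\frac{4\norm h^2}{\sin\omega},
\end{align*}
with $g$ evaluated at $\psi$. Here we used $\re\po gh=v\re\po g\xi$ and $1+2\pi^2/9<4$.

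For a click $j=0$, Eq.~\eqref{eq:bright} gives $T_0'-T\le\ell/b^2$, so $y$ falls by at most $2\ell/b^2$. Now $f$ is a decreasing function of $y$ with $|df/dy|\le1/(2\sin\omega)$. Thus $f$ rises by at most $\ell/(b^2\sin\omega)\le4W^2\ell/\sin\omega$.

For all three clicks we have shown that
\[
f_k-f_{k-1}\le Y_k+\frac{2W\ell_k}{\sqrt n},\quad Y_k=X_{j_k}\re\po g\varphi .
\]
Together with Eq.~\eqref{eq:gain}, this shows that $\theta_R\ge\theta$ implies
\begin{equation}
S\equiv\sum_kY_k\ge\Delta\equiv\theta-(\pi+2)W\sqrt n .
\label{eq:S}
\end{equation}

It remains to bound the probability of this event. From Eq.~\eqref{eq:outer} and $p_0'\le p_0$ we have, for all $j$,
\[
p_j'\le p_j\exp\big[2X_j\re\po\psi\varphi+W^2\ell\big].
\]
For $\lambda>0$ put $z=\re\po{\lambda g+2\psi}\varphi$. Since $g$ is orthogonal to $\psi$, $z^2\le(\lambda^2+4)\ell$. By Eqs.~\eqref{eq:mgf} and \eqref{eq:pinsker}, the average of $e^{\lambda Y_k}$ given the earlier clicks is at most
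\[
e^{W^2\ell}\sum_jp_je^{zX_j}\le e^{c\ell},\qquad c=\frac{\lambda^2}{4\kappa}+3W^2 .
\]
Iterating over $k$ gives $\mean{e^{\lambda S-cn_R}}\le1$, and hence $\Prob[S\ge\Delta]\le e^{-\lambda\Delta+cn}$. The choice $\lambda=2\kappa\Delta/n$ yields
\[
P(\theta,n)\le\exp\big[-\kappa\Delta^2/n+3W^2n\big].
\]
Finally, $\Delta$ is the sum of the nonnegative numbers $\theta-6W\sqrt n$ and $(4-\pi)W\sqrt n$. The second contributes at least $\kappa(4-\pi)^2W^2\ge(4-\pi)^2/2>0.36$ to $\kappa\Delta^2/n$, whereas $3W^2n\le\pi^2/48<0.21$. This proves Eq.~\eqref{eq:main}.

\item The exponent is exact. For every $0<\theta\le\pi/2$,
\begin{equation}
\lim_{n\to0}\,[-n\ln P(\theta,n)]=\kappa\,\theta^2 ,
\label{eq:limit}
\end{equation}
and one qubit coupled to the arm B alone attains this limit without feedback.

The idea of letting a rare ensemble act on a single pointer is due to Aharonov and Vaidman \cite{Aharonov90}. What we add is the choice of ensemble that meets the bound \eqref{eq:main}. Prepare the qubit in an eigenstate of $\sigma_x$, and take $U_B=e^{-i\epsilon\sigma_z}$ and all other $U=1$. Up to a fixed phase in B, this is the one-arm Kerr coupling of Ref.~\cite{BenIsrael17}, with the same probe photon stored and reused.

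Now $L^\dagger L=b^2\sin^2(\epsilon/2)$, so every record has $n_R=Nb^2\sin^2(\epsilon/2)$. Further, $K_0=b\cos(\epsilon/2)e^{-i\epsilon\sigma_z/2}$, and for $j=1,2$
\begin{equation}
\begin{aligned}
K_j&=\sqrt{p_j}\,\big[1+w_j(e^{-i\epsilon\sigma_z}-1)\big]\\
&=\sqrt{p_j}\,\rho_j\,e^{-i\gamma_j\sigma_z}.
\end{aligned}
\label{eq:qubit}
\end{equation}
Here $w_j=bX_j/2$ is the weak value of the projector on B, and the real numbers $\rho_j$ and $\gamma_j$ obey $\rho_j=1+O(\epsilon^2)$ and $\gamma_j=w_j\epsilon+O(\epsilon^3)$. Every $K_j$ is a multiple of a unitary operator, so the clicks are independent, with probabilities $p_j+O(\epsilon^2)$. The $K_j$ commute, $K_0$ acts alike on $\psi$ and $\chi$, and $\bra{\chi_N}\sigma_z\ket{\chi_N}=0$. A record with $N_j$ clicks at $\mathrm{D}_j$ therefore has
\[
\cos\theta_R=|\cos\Gamma|,\qquad\Gamma=N_1\gamma_1+N_2\gamma_2 .
\]

Fix $q$ with $\mu=\mu(q)\neq0$, and choose counts with $N_j/N\to q_j$. For $\epsilon=x/N$ we have $\Gamma\to b\mu x/2$, uniformly for bounded $x$. By continuity, for large $N$ there is an $x=2\theta/(b|\mu|)+o(1)$ for which $|\Gamma|=\theta$ exactly. All records with these counts then have
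\[
\theta_R=\theta,\qquad n_R=\frac{\theta^2+o(1)}{\mu^2N}.
\]
By Stirling's formula their total probability is $e^{-ND(q)+o(N)}$. Given $\delta>0$, take $N=\lceil(1+\delta)\theta^2/(\mu^2n)\rceil$. Then $n_R\le n$ for small $n$, and
\[
\limsup_{n\to0}\,[-n\ln P(\theta,n)]\le(1+\delta)\,\theta^2D(q)/\mu^2 .
\]
Taking the infimum over $\delta$ and $q$, and using Eq.~\eqref{eq:main} for the other direction, proves Eq.~\eqref{eq:limit}.

\item For balanced beam splitters $\kappa=1/2$.

If $\ln\sum_jp_je^{zX_j}\le z^2/(4\kappa')$ for all $z$, the equality in Eq.~\eqref{eq:mgf} gives $D\ge\kappa'\mu^2$. So $\kappa$ is the best constant in that equation, which is the duality of Ref.~\cite{Bobkov99}:
\begin{equation}
\frac1\kappa=\sup_{z\ne0}\frac4{z^2}\ln\sum_jp_je^{zX_j}.
\end{equation}
In the balanced case the sum is $\cosh^2(z/\sqrt2)\le e^{z^2/2}$, with agreement to second order in $z$. This gives $\kappa=1/2$, and a perfect trace has the optimal probability
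\begin{equation}
P(\pi/2,n)=\exp\Big[-\frac{\pi^2+o(1)}{8n}\Big].
\end{equation}
As an example, take $n=0.01$. The linear bound \eqref{eq:threshold} allows a probability of one percent, whereas Eq.~\eqref{eq:main}, with $W=\sqrt2$, gives less than $e^{-26}$.

The interferometer of Ref.~\cite{Danan13} has $a^2=t^2=1/3$. Keeping only the record in which all photons reach $\mathrm{D}_1$ gives $D/\mu^2=(\ln9)/6>0.366$. The choice $q=(\frac16,\frac56,0)$ gives $\kappa\le(5\ln7.5-\ln4)/25<0.348$. The usual post-selection is therefore not the best one.

\item The bounds \eqref{eq:mean} and \eqref{eq:main} and the limit \eqref{eq:limit} also hold for larger networks.

Let a region be entered with probability $b^2$ and left through one bright exit $M$ or through $m$ dark channels $L_s$. We allow any interaction inside it, subject to $M^\dagger M+\sum_sL_s^\dagger L_s=b^2$. Let a lossless network mix the dark channels with the outer path and feed finitely many detectors, each of which is reached by the outer path ($p_j>0$). Then $K_j=\sqrt{p_j}\,(U_A+\sum_sX_{js}L_s)$ for $j\ge1$, with vectors $X_j\in\mathbb C^m$. Unitarity gives $\sum_jp_jX_j=0$ and $\sum_jp_jX_{js}^*X_{js'}=\delta_{ss'}$. Put $\ell=\sum_s\norm{L_s\psi}^2$, and read $|\cdot|$ in Eq.~\eqref{eq:kappa} as the Euclidean norm.

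In points 1 and 3 replace $X_j\varphi$ by $\sum_sX_{js}\varphi_s$, where $\varphi_s=U_A^\dagger L_s\psi$. Replace $zX_j$ by $\re\sum_sz_sX_{js}$, where $z_s=\po{\lambda g+2\psi}{\varphi_s}$, and $z^2$ by $|z|^2$. Every step is then unchanged.

To attain the exponent, fix $q$ and counts as in point 4, and put $\nu=\mu^*/|\mu|$. For a complex $x$ take
\[
L_s=-i\frac xN\nu_s\sigma_z,\quad M=\sqrt{b^2-|x|^2/N^2},\quad U_A=1 .
\]
Then $K_j=\sqrt{p_j}\,\rho_je^{-i\gamma_j\sigma_z}$ for $j\ge1$, with $\rho_j=1+O(N^{-2})$ and complex angles $\gamma_j=\arctan(x\sum_sX_{js}\nu_s/N)$. The analytic function $\Gamma(x)=\sum_{j\ge1}N_j\gamma_j$ tends to $|\mu|x$ uniformly on compact sets. By Hurwitz's theorem it equals $\theta$ at some $x=\theta/|\mu|+o(1)$. Each record with the chosen counts then acts as a multiple of $e^{-i\theta\sigma_z}$. It has probability $(1+o(1))\prod_jp_j^{N_j}$ and leak $|x|^2/N$, and the argument ends as in point 4.
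\end{enumerate}

Hashmi, Li and Zhu \cite{Hashmi17} also suggest probing the paths into and out of the inner interferometer, to test whether the photon shows up inside without showing up on them. In the rare ensembles above this test can be made in a single shot, and the monitors on these paths need not be weak. Keep the qubit on B, and give each photon a fresh two-level monitor on E and another on F. A passing photon takes the monitor state $\ket0$ to $\sqrt{1-\eta}\,\ket0+\sqrt\eta\,\ket1$, with a fixed efficiency $\eta<1$. Then
\[
K_1=\sqrt{p_1}\,\big[1+w_1(e^{-i\epsilon\sigma_z}-1)U_FU_E\big].
\]
The component in which neither monitor fires is Eq.~\eqref{eq:qubit} with $w_1$ replaced by $(1-\eta)w_1$. Call its parameters $\rho$ and $\gamma$. The other components have total weight $4p_1w_1^2\eta(2-\eta)\sin^2(\epsilon/2)$, whatever the state of the qubit. Choose $\epsilon$ so that $N\gamma=\pi/2$. Given that all $N$ photons reach $\mathrm{D}_1$, the probability that all $2N$ monitors stay silent is
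\begin{multline}
\Big[1+\frac{4w_1^2\eta(2-\eta)\sin^2(\epsilon/2)}{\rho^2}\Big]^{-N}\\
=1-\frac{\pi^2\eta(2-\eta)}{4(1-\eta)^2N}+o(1/N).
\end{multline}
When they do, the qubit on B has turned into the orthogonal state. The total leak is $O(1/N)$. Thus the comparison of orders $\epsilon$ and $\epsilon^2$ made in Ref.~\cite{BenIsrael17} becomes a contrast between an almost certain signal inside and almost certain silence on both connecting paths. Since $U_E$ and $U_F$ were arbitrary in point 3, no choice of monitors makes such a run likely at small leak.

The exponential law rests on two conditions. First, runs are selected by the detector clicks and not by a reading of the probe. Selecting on a reading is how Refs.~\cite{Griffiths16,Englert17} single out marked photons, and it can succeed with a probability proportional to the leak. Second, the leak must be small on the selected record and not merely on average. A probe could otherwise wait for a rare record and only then couple strongly. In both cases Eq.~\eqref{eq:mean} remains valid for the experiment as a whole.

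In conclusion, the null result of Refs.~\cite{Li15,Hashmi17} is the end point $n=0$ of a law that holds for all probes. Because every probe gives that result when the port is exactly dark, it cannot by itself decide where the photon was. The leak also cannot be neglected in an experiment that works reliably, since a nearly certain and nearly perfect trace needs about one whole photon in the dark port, however weak the coupling. A perfect trace with vanishing total leak does exist, and the best probability of obtaining it is $\exp[-(\kappa+o(1))\pi^2/(4n)]$.

\end{document}
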